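\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\renewcommand{\theenumi}{\alph{enumi}}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Ram}{Ram}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sC}{\mathcal{C}}
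\newcommand{\sD}{\mathcal{D}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\cA}{\mathbf{A}}
\newcommand{\cC}{\mathbf{C}}
\newcommand{\cZ}{\mathbf{Z}}
\newcommand{\cTh}{\boldsymbol{\Theta}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\wt}{\widetilde}

\title{Equisingular lifting of $F$-split schemes of dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14G17, 14D15, 14J17.}
\keywords{Global $F$-splitting, non-normal surfaces, lifting, mixed characteristic.}

\begin{document}

\begin{abstract}
We prove that every projective globally $F$-split scheme of dimension at most two over an algebraically closed field lifts to the Witt vectors, together with its normalization, its compatibly split subschemes and all its line bundles. In particular, every projective globally $F$-split semi-log canonical surface has an equisingular lifting, whatever its canonical class. The bound on the dimension is sharp in every characteristic.
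\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$ and let $W=W(k)$. A $k$-scheme $X$ is \emph{globally $F$-split} if $\sO_X\to F_*\sO_X$ has an $\sO_X$-linear retraction $\phi$. Such a scheme always has a flat lifting modulo $p^2$, however singular it is \cite{Zda18}. Achinger and Zdanowicz asked whether globally $F$-split varieties lift all the way to $W$ \cite[\S 1.7]{AZ21}. For smooth Calabi--Yau varieties there are positive answers under additional assumptions, see for instance \cite{BT,Tak26}.

Two classes of singular surfaces have been treated. Bernasconi, Brivio, Kawakami and Witaszek proved that a \emph{normal} projective globally $F$-split surface lifts over $W$ together with a log resolution \cite{BBKW24}. Bernasconi and Posva then constructed equisingular liftings of projective globally $F$-split surfaces that are \emph{semi-log canonical (slc) and satisfy $K_X\equiv 0$} \cite{BP}.

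In this article we remove both hypotheses of \cite{BP}. The scheme need not be $S_2$, nodal in codimension one, or equidimensional, and its canonical class plays no role.

\begin{theorem}\label{main}
Let $X$ be a projective $k$-scheme of dimension at most $2$ with a Frobenius splitting $\phi$. Then there is a flat projective $W$-scheme $\sX$ with special fibre $X$ such that:
\begin{enumerate}
\item every line bundle on $X$ lifts to $\sX$;
\item every closed subscheme of $X$ compatible with $\phi$ lifts to a $W$-flat closed subscheme of $\sX$;
\item the normalization $\sX^\nu\to\sX$ lifts $X^\nu\to X$, and its two conductor subschemes are flat liftings of those of $X^\nu\to X$; each two-dimensional component of $X^\nu$, with the divisorial part of the conductor, acquires in this way a strong log lifting;
\item if $X$ is a demi-normal surface, then $\sX$ is demi-normal. If moreover $B\geq 0$ is a compatible reduced divisor with no component in the conductor and $K_X+B$ is $\bQ$-Cartier, then $K_\sX+\sB$ is $\bQ$-Cartier and $(\sX,\sB+X)$ is slc, where $\sB$ is the lifting of $B$.
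\end{enumerate}
\end{theorem}

Strong log liftings and strong slc liftings are recalled in Definition \ref{def:strong}. Taking $B=0$ gives the main theorem of \cite{BP} without the assumption $K_X\equiv0$, and with all polarizations.

\begin{corollary}
Every projective globally $F$-split slc surface over $k$ has a projective strong slc lifting over $W$ to which all its line bundles lift.
\end{corollary}

Since the polarization can be prescribed, we also obtain embedded and graded statements.

\begin{corollary}\label{cor:embedded}
Every globally $F$-split closed subscheme of $\bP^N_k$ of dimension at most $2$ is the special fibre of a flat closed subscheme of $\bP^N_W$. Every $F$-pure standard graded $k$-algebra of dimension at most $3$ lifts to a flat graded $W$-algebra.
\end{corollary}

Finally, Theorem \ref{main} covers the whole range of dimensions in which it can hold.

\begin{theorem}\label{thm:threefold}
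For every $p$ there is an integral projective globally $F$-split threefold over $k$ with no flat formal lifting over any complete discrete valuation ring of characteristic $0$ with residue field $k$.
\end{theorem}

This threefold is not demi-normal. We make no claim about normal or slc varieties of dimension at least three.

\subsection*{Sketch of the proof}
We keep the splitting $\phi$ as part of the data. The scheme $X$ is obtained from a normal surface $S$ by pinching a subscheme $Z\subset S$ along a finite morphism $Z\to C$, where $Z$ and $C$ are split of dimension at most one. This morphism can have any degree and be wildly ramified, but it respects the splittings. We use this to lift it to a morphism $\cZ\to\cC$ between \emph{canonical liftings}, in such a way that a distinguished class of line bundles is preserved. For ordinary genus one curves these liftings are the classical ones \cite{MS87}, and for lines with four marked points they are due to \cite{BP}.

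The main step is to lift $S$ so that it contains $\cZ$, and so that its line bundles lift with the prescribed restriction to $\cZ$. Let $D$ be the divisorial part of $Z$. If $K_S+D\sim0$ and the resolution of $S$ is rational, this deformation problem has a unique solution. This is a form over $W$ of the local Torelli theorem for anticanonical pairs (compare \cite{GHK15,Fri}). If $K_S+D\not\sim0$, line bundles are unobstructed, and only the components of $D$ with moduli need attention. A minimal model program directed by one such component leaves four cases. In one of them we pass to an index one cover, an idea taken from \cite[\S 6]{BP}. There the uniqueness just mentioned lifts the covering involution, so no equivariant classification is needed.

A single descent statement then performs both the contraction of exceptional curves and the pinching, in all characteristics.

\subsection*{Organisation of the article}
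Section \ref{s:prelim} lists the results we quote. Section \ref{s:can} constructs the canonical liftings in dimension one, and Section \ref{s:descent} contains the descent statement. Normal surfaces are treated in Sections \ref{s:one} and \ref{s:higher}. Theorem \ref{main} and Corollary \ref{cor:embedded} are proved in Section \ref{s:proof}, and Theorem \ref{thm:threefold} in Section \ref{s:three}.

\section{Preliminaries}\label{s:prelim}

\subsection{Notations and conventions}\label{ss:not}
\begin{enumerate}
\item We put $W_n=W/p^n$ and write $[a]$ for the Teichm\"uller representative of $a\in k$. For singularities of pairs we follow \cite{Kol13}.
\item A \emph{lifting} of a proper $k$-scheme is a flat proper $W$-scheme with an identification of its special fibre. A \emph{formal lifting} is a compatible system of flat liftings over the $W_n$. Liftings of closed subschemes are flat by definition. We use Grothendieck's existence theorem \cite{Ill05} freely.
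\item A lifting of a reduced, normal or Cohen--Macaulay scheme has the same property. On a proper $W$-scheme, a map of coherent sheaves with flat target is an isomorphism if it is one modulo $p$.
\item An \emph{snc pair} $(Y,G)$ is a smooth projective surface with a reduced simple normal crossing divisor. A lifting $(\sY,\sG)$ consists of liftings of $Y$ and of each component of $G$. Each node of $G$ then lifts to a section, which we call a node of $\sG$.
\item If $\pi\colon Y'\to Y$ is proper with $\pi_*\sO_{Y'}=\sO_Y$ and $R^1\pi_*\sO_{Y'}=0$, then a formal lifting of $Y'$ induces formal liftings of $Y$ and $\pi$, by pushing forward the structure sheaf \cite{CvS09,LS14}.
\end{enumerate}

\subsection{Split schemes}
A \emph{split scheme} is a projective $k$-scheme with a chosen splitting $\phi$. A \emph{morphism of split schemes} is a morphism for which pull-back of functions commutes with the splittings. A closed subscheme with ideal $I$ is \emph{compatible} if $\phi(F_*I)\subset I$; it is then split. The image of a compatible subscheme under a morphism of split schemes is compatible. We use the following standard facts.
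\begin{enumerate}
\item[(F1)] Split schemes are reduced, and their ample line bundles have no higher cohomology. Irreducible components, unions and intersections of compatible subschemes are compatible \cite[\S 1.2]{BK05}. There are finitely many compatible subschemes \cite{KM09,Sch09}.
\item[(F2)] The splitting extends to the normalization, and both conductor subschemes are compatible \cite[Propositions 7.10 and 7.11]{Sch10}.
\item[(F3)] Let $V$ be normal and irreducible. By duality for Frobenius \cite[\S 1.3]{BK05}, a splitting is a section of $\omega_V^{[1-p]}$. Its inverse $\theta_V$ is a rational pluricanonical form with divisor $-(p-1)\Delta_V$, where $\Delta_V$ is a boundary and $(p-1)(K_V+\Delta_V)\sim0$. A prime divisor is compatible if and only if it has coefficient $1$ in $\Delta_V$. If $\dim V>0$, a smooth closed point outside $\Supp\Delta_V$ is not compatible. The splitting passes to any normal birational model on which $\theta_V$ has no zeros.
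\item[(F4)] The Cartier operator commutes with separable pull-backs and with residues, hence so does the formation of $\theta_V$. In particular, if $A$ is the normalization of a component $A_0$ of $\lfloor\Delta_V\rfloor$, then $\Delta_A=\Diff_A(\Delta_V-A_0)$.
\end{enumerate}

\subsection{Normal split surfaces}
Let $S$ be a normal split surface. The pair $(S,\Delta_S)$ is log canonical \cite[Proposition 2.2]{BBKW24}. Let $D\le\lfloor\Delta_S\rfloor$ be reduced. The classification of log canonical surface singularities \cite[\S\S 2.2 and 3.3]{Kol13} gives the following.
\begin{enumerate}
\item[(L1)] Either a singular point of $S$ is rational, or it lies outside $\Supp\Delta_S$ and is simple elliptic or a cusp. In the first case the exceptional curves form an snc tree of rational curves. In the second case the reduced exceptional divisor $E$ of the minimal log resolution $Y$ is a genus one curve or a cycle, and $K_Y+E$ is relatively numerically trivial.
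\item[(L2)] The curve $D$ is nodal. The divisor $\Diff_{D^\nu}(0)$ has coefficient at least $\frac12$ at each point over $\Sing S$, and coefficient $1$ at each point over a node of $D$. Over a node, the exceptional curves of the minimal resolution have discrepancy $-1$ and form a chain joining the two branches.
\end{enumerate}

\begin{theorem}[\cite{BBKW24}]\label{thm:BBKW}
Let $S$ be a normal split surface and $D=\lfloor\Delta_S\rfloor$.
\begin{enumerate}
\item For any log resolution $f\colon Y\to S$ of $(S,D)$, the snc pair $(Y,f^{-1}_*D+\Exc f)$ has a formal lifting.
\item If $S$ has canonical singularities and $K_S\sim0$, then its minimal resolution $Y$ has a projective lifting to which all exceptional curves and all line bundles of $Y$ lift.
\end{enumerate}
\end{theorem}

Part (a) is contained in the version for pairs of the main theorem of \cite{BBKW24}, combined with \cite[Lemma 2.12]{BBKW24}. We only use it when $p>2$ and $K_S+D\not\sim 0$, so the correction in characteristic $2$ made in \cite[\S 5.2]{BP} does not concern us. The lifting in (b) is the canonical one, see \cite[\S 4.1 and Theorem 4.13]{BBKW24}.

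\section{Canonical liftings}\label{s:can}

\subsection{Smooth split curves}
Let $A$ be a smooth connected split curve. Either $A$ is an ordinary curve of genus one and $\Delta_A=0$, or $A\cong\bP^1$ and $\deg\Delta_A=2$.

\begin{definition}
A point of $A$ is \emph{marked} if its coefficient in $\Delta_A$ is at least $\frac12$. We write $M_A$ for the set of marked points, so $|M_A|\le4$. The curve $A$ is \emph{special} if it has genus one or if $|M_A|=4$.
\end{definition}

\begin{lemma}\label{lem:crepant}
A finite morphism $g\colon A\to A'$ of smooth connected split curves is separable and satisfies $\Delta_A+\Ram(g)=g^*\Delta_{A'}$. The coefficient of $\Delta_{A'}$ at $g(a)$ is at least that of $\Delta_A$ at $a$. In particular $g(M_A)\subset M_{A'}$.
\end{lemma}
\begin{proof}
If $g$ were inseparable, every $t\in k(A')$ would be $s^p$ for some $s\in k(A)$. Then $s=\phi(t)\in k(A')$ and $k(A')$ would be perfect. So $g$ is separable, and the formula follows from (F4). If $\delta,\delta'$ are the two coefficients and $e$ is the ramification index, it gives $1-\delta\geq e(1-\delta')\geq 1-\delta'$.
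\end{proof}

We attach to $A$ a lifting $\cA$, and to each closed point $a\in A$ a section $\mathbf a$ of $\cA$. We call them \emph{canonical}; the choices below are made once for each curve.

\smallskip
\emph{Genus one.} By \cite[Appendix, Theorem 1]{MS87}, $A$ has a canonical lifting $\cA$ with a lifting $\wt F$ of Frobenius. Morphisms between ordinary genus one curves lift uniquely to morphisms commuting with $\wt F$. Each line bundle has a unique lifting $\mathbf L$ with $\wt F^*\mathbf L\cong\mathbf L^p$, called canonical. We let $\mathbf a$ be the section for which $\sO(\mathbf a)$ is the canonical lifting of $\sO(a)$.

\emph{At most three marked points.} We list the marked points by decreasing coefficient and choose a coordinate in which they form an initial segment of $\infty,0,1$. We put $\cA=\bP^1_W$ and $\mathbf a=[a]$, with $[\infty]=\infty$.

\emph{Four marked points.} This construction is from \cite[\S 3.3]{BP}. Here $\Delta_A=\frac12M_A$, so $p>2$. The double cover $A'\to A$ branched at $M_A$ has genus one and is split by (F4). We let $\cA$ be the quotient of $\cA'$ by the canonical lifting of the covering involution. Marked points are lifted to the branch sections, and the other points arbitrarily.

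\begin{lemma}\label{lem:functorial}
An isomorphism of special curves that respects the marked points lifts to an isomorphism of canonical liftings that respects the marked sections. These liftings are compatible with composition.
\end{lemma}
\begin{proof}
Only the rational case needs an argument. The isomorphism lifts to the double covers and commutes with the involutions. Its canonical lifting does too, so it descends to the quotients. Compatibility with composition holds because an automorphism of $\bP^1_W$ is determined by its values on three disjoint sections.
\end{proof}

\subsection{Split schemes of dimension at most one}
Let $C$ be such a scheme. Let $C^\nu$ be the disjoint union of the normalizations of its one-dimensional components, with set of marked points $M$. Let $P_C\subset C$ consist of the image of $M$ and the isolated points of $C$. By (F2) the conductor is reduced and its points on $C^\nu$ have coefficient $1$. Hence $P_C$ contains all singular and all compatible points of $C$, and $C$ is the push-out of $C^\nu\supset M\to P_C$.

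\begin{definition}
The \emph{canonical lifting} $\cC$ of $C$ is the push-out \cite{Fer03} of $\cC^\nu\supset\mathbf M\to\coprod_{P_C}\Spec W$. A line bundle on $\cC$ is \emph{canonical} if it is isomorphic to $\sO(\sum n_a\mathbf a)$ for some points $a\in C\setminus P_C$ and integers $n_a$.
\end{definition}

The structure sheaf of $\cC$ is an extension of $\bigoplus_{P_C}W$ by $\sO_{\cC^\nu}(-\mathbf M)$, so $\cC$ is indeed a lifting. In the same way, any union of irreducible components of $C$ and points of $P_C$ lifts to a closed subscheme of $\cC$. Every line bundle on $C$ has at least one canonical lifting.

Suppose that $C$ is nodal (isolated points are allowed). A rational component of $C^\nu$ has at most two points over nodes, and a genus one component has none. So a connected component of $C$ is a point, a chain of rational curves, a smooth genus one curve, or a cycle of rational curves (possibly with a single component).

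\begin{lemma}\label{lem:unique}
If $C$ is nodal, every line bundle on $C$ has exactly one canonical lifting up to isomorphism.
\end{lemma}
\begin{proof}
On a point or a chain, liftings of line bundles are unique. The genus one case was recalled above. On a cycle, the nodes are the points $0$ and $\infty$ of the components. To a relative divisor avoiding the nodes we attach the product $\lambda\in W^\times$ of the coordinates of its points, counted with multiplicities, after inverting the coordinates that disagree with a fixed orientation. If $r=c\prod(x-a_j)^{n_j}$ with $\sum n_j=0$, then $r(0)/r(\infty)=\prod a_j^{n_j}$. Hence line bundles are classified by their multidegree and $\lambda$. The canonical ones are those for which $\lambda$ is a Teichm\"uller representative.
\end{proof}

\begin{proposition}\label{prop:covers}
A finite morphism $g\colon Z\to C$ of split schemes of dimension at most one has a lifting $\wt g\colon\cZ\to\cC$ such that:
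\begin{enumerate}
\item if a marked point $q\in Z^\nu$ has image $q'\in C^\nu$ and ramification index $e_q$, then $\wt g^*\mathbf q'\geq e_q\mathbf q$ on $\cZ^\nu$;
\item if $Z$ is nodal, canonical line bundles pull back to canonical line bundles.
\end{enumerate}
\end{proposition}
\begin{proof}
We have $g(P_Z)\subset P_C$, by Lemma \ref{lem:crepant} and because isolated points are compatible. So it suffices to lift each induced morphism $g\colon A\to A'$ between components of $Z^\nu$ and $C^\nu$ subject to (a); these liftings then glue. Property (b) is automatic on points and chains, and will be checked on genus one curves in Case 1 and on cycles in Case 2. Let $n=\deg g$.

\smallskip
\textsc{Case 1: $A$ has genus one.} If $A'$ has genus one, take the canonical lifting of $g$. Otherwise $\cA'\cong\bP^1_W$. Since $H^1(A,g^*\sO(1))=0$, the two sections defining $g$ lift to the canonical lifting of $g^*\sO(1)$, and they define $\wt g$. In both cases (b) holds and (a) is empty.

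\smallskip
\textsc{Case 2: $\Delta_A=(0)+(\infty)$.} By Lemma \ref{lem:crepant}, $g(0)$ and $g(\infty)$ have coefficient $1$. So they lie in $\{0,\infty\}$, and $\infty\in A'$ is marked. Write $g=N/Q$ with coprime polynomials of degree at most $n$. Exactly one of $N,Q$ has a non-zero constant term $c_0$, and exactly one has a non-zero coefficient $c_n$ of $x^n$. Lift $N$ and $Q$ so that zero coefficients stay zero. Then $\wt g=\wt N/\wt Q$ satisfies (a).

For an unmarked point $b\in A'$, the divisor $\wt g^*\mathbf b$ is cut out by $\wt N-[b]\wt Q$. The product of its roots is $\pm[b]^\epsilon\,\wt c_0/\wt c_n$, where the sign and $\epsilon\in\{0,\pm1\}$ do not depend on $b$. Choose $\wt c_0$ so that $\pm\wt c_0/\wt c_n$ is a Teichm\"uller representative. All components of a cycle fall under this case, so (b) holds on cycles by the proof of Lemma \ref{lem:unique}.

\smallskip
\textsc{Case 3: any other rational $A$.} Near a marked point, (a) says that $\wt g$ has the form $x\mapsto ux^{e_q}$ in coordinates centred at the two sections. So a lifting over $W_m$ satisfying (a) extends locally to $W_{m+1}$, and the extensions form a torsor under $g^*T_{A'}(-\sum_{q\in M_A}e_qq)$. This line bundle has degree
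\[
2-|M_A|+\deg R,\qquad\text{where } R=\Ram(g)-\sum_{q\in M_A}(e_q-1)q\geq0 .
\]
Its $H^1$ vanishes, and we are done, unless $|M_A|=4$ and $R=0$.

In that case $g^*\Delta_{A'}$ has support $M_A$, so $M_A=g^{-1}(M_{A'})$. The Riemann--Hurwitz formula reads $n(|M_{A'}|-2)=2$. If $n=1$ we apply Lemma \ref{lem:functorial}. If $n=2$, then $|M_{A'}|=3$ and $g$ is the quotient by an involution preserving $M_A$. This involution lifts to $\cA$ by Lemma \ref{lem:functorial}. As $p>2$, the quotient is a lifting of $A'$, on which the marked sections of $\cA$ give three sections. Identifying these with $\infty,0,1\in\cA'$ yields $\wt g$.
\end{proof}

\section{Strong log liftings: definitions and descent}\label{s:descent}

\begin{definition}[{\cite{BBKW24}, \cite[\S 4]{BP}}]\label{def:strong}
Let $S$ be a normal projective surface with a reduced divisor $D_0$. Liftings of $S$ and of the components of $D_0$ form a \emph{strong log lifting} if some log resolution $f\colon Y\to S$, with exceptional divisor $E$, lifts to a birational morphism $\wt f\colon\sY\to\sS$ as follows: $\sY$ underlies a lifting of the snc pair $(Y,f_*^{-1}D_0+E)$, the exceptional locus of $\wt f$ is $\sE$, and the lifting of $f_*^{-1}D_0$ maps onto $\sD_0$.

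A lifting $\sX$ of an slc surface $X$ is a \emph{strong slc lifting} if $\sX$ is demi-normal, $K_\sX$ is $\bQ$-Cartier, and $\sX^\nu$ with its conductor is a strong log lifting of $X^\nu$ with its conductor.
\end{definition}

\begin{lemma}\label{lem:exc}
Let $\wt f\colon\sY\to\sS$ lift a resolution $f$ of a normal projective surface. Assume that $E=\Exc f$ is snc and that its components lift. Then $\wt f$ contracts each connected component of $\sE$ to a section and is an isomorphism elsewhere.
\end{lemma}
\begin{proof}
A connected component of $\sE$ has only constant functions and maps into an affine open set, so its image is a section. The morphism $\wt f$ is birational and $\sS$ is normal. A contracted curve of the generic fibre not lying in $\sE$ would specialize to a non-zero effective divisor supported on $E$ with non-negative degree on all components of $E$. This contradicts negative definiteness.
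\end{proof}

The next proposition is a version of \S\ref{ss:not}(e) relative to a closed subscheme. For birational morphisms, compare \cite[Proposition 5.4]{BBKW24}.

\begin{proposition}\label{prop:descent}
Let $h\colon Y\to X$ be a morphism of projective $k$-schemes, restricting to $\gamma\colon G\to C$ on reduced closed subschemes. Assume that $I_C=h_*I_G$ and $R^1h_*I_G=0$. Let $\sG\subset\sY$ and $\wt\gamma\colon\sG\to\sC$ be liftings. Call $L\in\Pic X$ \emph{admissible} if $h^*L$ and $L|_C$ have liftings $\sL_Y$ and $\sL_C$ with $\sL_Y|_\sG\cong\wt\gamma^*\sL_C$.

If some ample line bundle is admissible, then there are a projective lifting $\sX$ of $X$ containing $\sC$ and a lifting $\wt h\colon\sY\to\sX$ extending $\wt\gamma$, with $I_\sC=\wt h_*I_\sG$. Every admissible $L$ has a lifting to $\sX$ that restricts to $\sL_C$.
\end{proposition}
\begin{proof}
An index $n$ denotes reduction modulo $p^n$. Let $L$ be admissible. Since $G$ is reduced and proper, we can rescale the isomorphism on each connected component of $\sG$ so that it reduces to the obvious one. On the topological space $X$, put
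\[
L_n=h_*\sL_{Y,n}\times_{h_*(\sL_{Y,n}|_{\sG_n})}\sL_{C,n}.
\]
The sheaf $J_n=I_{\sG_n}\otimes\sL_{Y,n}$ is flat over $W_n$, and is an iterated extension of copies of $I_G\otimes h^*L$. Hence $R^1h_*J_n=0$. So $h_*$ preserves the exact sequences $0\to J_m\to J_n\to J_{n-m}\to0$, which shows that $h_*J_n$ is flat over $W_n$ with reductions $h_*J_m$. The same vanishing gives exact sequences
\[
0\to h_*J_n\to L_n\to\sL_{C,n}\to0 .
\]
Therefore $L_n$ is flat over $W_n$ with reductions $L_m$. Moreover $L_1=L$, because $h_*J_1=I_C\otimes L$.

For $L=\sO_X$ with its trivial liftings, the $L_n$ are sheaves of rings. They define a formal lifting of $X$ that receives the required morphisms. For any admissible $L$, the $L_n$ are invertible modules over these rings. As an ample line bundle is admissible, everything algebraizes. Finally $R^1\wt h_*I_\sG=0$ by Nakayama's lemma, so $\wt h_*I_\sG$ is flat with reduction $h_*I_G$. Thus $I_\sC\to\wt h_*I_\sG$ is an isomorphism.
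\end{proof}

\section{Liftings with canonical boundary: the index one case}\label{s:one}

\subsection{Statement and set-up}

\begin{notation}\label{not:S}
Let $S$ be an irreducible normal split surface and $D=\lfloor\Delta_S\rfloor$. Let $Z$ be the union of $D$, the compatible points and $\Sing S$. It consists of $D$ and isolated points, so it is a nodal split scheme.

Let $f\colon Y\to S$ be obtained from the minimal resolution by blowing up the isolated points of $Z$ at which $S$ is smooth, and then repeatedly the points at which the reduced preimage of $Z$ is not snc. Write
\[
G=f^{-1}(Z)_{\rm red}=D^\nu+E,\qquad E=\Exc f.
\]
By (F4) and (L2), the nodes of $G$ on $D^\nu$ are marked points, and $f(E)\subset P_Z$.
\end{notation}

\begin{theorem}\label{thm:normal}
There are a projective lifting $\sS$ of $S$ containing $\cZ$, a projective lifting $(\sY,\sG)$ of $(Y,G)$, and a lifting $\wt f\colon\sY\to\sS$ of $f$ such that:
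\begin{enumerate}
\item the lifting of $D^\nu$ in $\sG$ is $\cZ^\nu$, mapped to $\cZ$ in the natural way, and the nodes of $\sG$ on it are marked sections;
\item every line bundle on $S$ has a lifting whose restriction to $\cZ$ is canonical.
\end{enumerate}
\end{theorem}

The proof occupies this section and the next.

\begin{lemma}\label{lem:DB}
We have $f_*I_G=I_Z$ and $R^1f_*I_G=0$.
\end{lemma}
\begin{proof}
The first equality holds because $S$ is normal and $G$ and $Z$ are reduced. A function on $G$ is constant on the fibres of $f$, and $Z$ is nodal, so $f_*\sO_G=\sO_Z$. Hence $R^1f_*I_G$ embeds in $R^1f_*\sO_Y$ and vanishes at smooth and rational points. Near any other point, $-G$ is relatively numerically equivalent to $K_Y$ by (L1), and we apply the relative vanishing theorem \cite[Theorem 10.4]{Kol13}.
\end{proof}

Suppose that a projective lifting $(\sY,\sG)$ is given, with an isomorphism between the lifting of $D^\nu$ and $\cZ^\nu$ that takes nodes to marked sections. Mapping each component of $\sE$ to the appropriate section of $\cZ$ defines a morphism $\wt\gamma\colon\sG\to\cZ$. By Lemma \ref{lem:DB} and Proposition \ref{prop:descent}, Theorem \ref{thm:normal} follows if we can also ensure:
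\begin{enumerate}
\item[$(\ast)$] for $L\in\Pic S$, the line bundle $f^*L$ has a lifting whose restriction to $\sG$ is the pull-back by $\wt\gamma$ of the canonical lifting of $L|_Z$.
\end{enumerate}

\subsection{Anticanonical pairs}

\begin{proposition}\label{prop:anticanonical}
Let $Y$ be a smooth connected split surface such that $\Theta=\Delta_Y$ is a non-zero reduced snc divisor and $K_Y+\Theta\sim0$. Then $Y$ has a projective lifting $\sY$ containing the canonical lifting $\cTh$ such that:
\begin{enumerate}
\item every line bundle on $Y$ has a lifting whose restriction to $\cTh$ is canonical;
\item every $(-2)$-curve disjoint from $\Theta$ lifts;
\item if $Y$ is rational and $\Theta$ is smooth, every involution of $(Y,\Theta)$ lifts to an involution of $\sY$ that induces the canonical lifting on $\cTh$.
\end{enumerate}
\end{proposition}
\begin{proof}
The surface $Y$ has Kodaira dimension $-\infty$. By adjunction, the connected components of $\Theta$ are genus one curves or cycles.

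\smallskip
\textsc{Case 1: $Y$ is rational.} Let $L_1,\dots,L_\rho$ be a basis of $\Pic Y$ and let $\mathbf L_i$ be the canonical lifting of $L_i|_\Theta$. Consider the following data over $W_n$: a lifting $Y_n$, a lifting $\cTh_n\to Y_n$ of the inclusion, liftings $L_{i,n}$, and isomorphisms $L_{i,n}|_{\cTh_n}\cong\mathbf L_{i,n}$ lifting the identity. Let
\[
0\to\sO_Y^{\rho}\to\mathcal A\to T_Y\to0
\]
be the Atiyah extension of $(L_1,\dots,L_\rho)$, that is, the sheaf of infinitesimal automorphisms of $(Y,L_1,\dots,L_\rho)$. Extensions of our data to $W_{n+1}$ exist locally because $Y$ is smooth. Any two are locally isomorphic because $\mathcal A\to\mathcal A|_\Theta$ is onto. Their sheaf of automorphisms is $\mathcal A(-\Theta)=\mathcal A\otimes\omega_Y$. So obstructions lie in $H^2$ of this sheaf, and isomorphism classes of extensions form a torsor under its $H^1$.

We claim that this sheaf has no cohomology. By Serre duality we may consider
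\[
0\to\Omega^1_Y\to\mathcal A^\vee\to\sO_Y^\rho\to0 .
\]
As $Y$ is rational, the only non-zero cohomology groups of the outer terms are $H^0(\sO_Y^\rho)$ and $H^1(\Omega^1_Y)$, both of dimension $\rho$. The connecting map sends the standard basis to the Chern classes of the $L_i$, up to sign. Their cup products are the intersection numbers modulo $p$. The intersection form on $\Pic Y$ is unimodular, so the connecting map is bijective, which proves the claim.

We obtain a formal lifting to which all line bundles lift, hence a projective lifting $\cTh\subset\sY$ satisfying (a). It is unique up to an isomorphism that is the identity on $Y$ and on $\cTh$. This isomorphism is unique too, as $H^0(T_Y(-\Theta))=H^0(\Omega^1_Y)=0$.

For (c), let $\sigma$ be the involution. Twist the identification of the special fibre by $\sigma$, and the embedding of $\cTh$ by the canonical lifting of $\sigma|_\Theta$. The result again satisfies (a). By uniqueness, $\sigma$ lifts and the square of its lifting is the identity.

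For (b), let $R$ be the curve and let $\sL$ be the lifting of $\sO(R)$ given by (a). It is trivial on $\cTh$. The group $H^1(Y,\sO(R-\Theta))$ is dual to $H^1(Y,\sO(-R))=0$. Hence $H^1(\sY,\sL(-\cTh))=0$, and a trivializing section on $\cTh$ extends to $\sY$. Its divisor lifts $R$, the only member of $|R|$.

\smallskip
\textsc{Case 2: $Y$ is not rational.} There is a ruling $Y\to B$ with $g(B)\geq1$. Rational curves are vertical and fibres are trees. So $\Theta$ is a disjoint union of horizontal genus one curves, $B$ is ordinary of genus one, and $\pi\colon\Theta\to B$ has degree $2$.

The morphism $\pi$ is \'etale. Otherwise $\Theta$ is connected and $\pi$ is its Frobenius, so $H^1(\sO_Y)=H^1(\sO_B)\to H^1(\sO_\Theta)$ is bijective by ordinarity. But this map has cokernel $H^2(Y,\omega_Y)\neq0$.

Let $\wt\pi\colon\cTh\to\mathbf B$ be the canonical lifting of $\pi$. As it is \'etale, the square it forms with the Frobenius liftings is cartesian. Hence the norm of a canonical line bundle is canonical, and $\wt\pi$ maps canonical sections to canonical sections.

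Every $(-1)$-curve meets an anticanonical divisor once. So $Y$ arises from a $\bP^1$-bundle $Y_0\supset\Theta$ over $B$ by successively blowing up points of the strict transform of $\Theta$. Put $N=\sO_{Y_0}(1)|_\Theta$. Since $\sO_{Y_0}(1)(-\Theta)$ has degree $-1$ on the fibres, $Y_0=\bP_B(\pi_*N)$. Let $\mathbf N$ be the canonical lifting of $N$. The surjection $\wt\pi^*\wt\pi_*\mathbf N\to\mathbf N$ embeds $\cTh$ in $\sY_0=\bP_{\mathbf B}(\wt\pi_*\mathbf N)$. Define $\sY$ by successively blowing up the canonical sections of $\cTh$ through the centres.

The group $\Pic Y$ is generated by $\Pic B$, $\sO(1)$ and the total transforms of the exceptional curves. Each of these has a lifting with canonical restriction, which gives (a). Add to $\cTh\subset\sY_0$ the fibres through the centres, which lie over canonical sections of $\mathbf B$. This is a relative snc divisor, and at each step we blow up a node of its preimage. So all components of singular fibres lift, which gives (b).
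\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:normal} when $K_S+D\sim0$]
Here $\Delta_S=D$, so by (F3) the isolated points of $Z$ are singular on $S$. The crepant boundary on the minimal resolution is effective, integral and log canonical, hence reduced and nodal. An exceptional curve outside it meets both this boundary and the canonical class non-negatively, with sum zero. It is therefore a $(-2)$-curve disjoint from the boundary. It follows that $Y$ is obtained by blowing up some nodes of the boundary, and that $G=\Theta\sqcup N$. Here $\Theta=\Delta_Y\sim-K_Y$, and $N$ is a union of trees of $(-2)$-curves.

If $\Theta=0$ we take the lifting of Theorem \ref{thm:BBKW}(b). Otherwise we take that of Proposition \ref{prop:anticanonical}, using on $D^\nu$ the same coordinates as for $\cZ$. A canonical line bundle on $\cZ$ pulls back to a canonical one on $\cTh$, and liftings of line bundles on $N$ are unique. So $(\ast)$ holds by Lemma \ref{lem:unique}.
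\end{proof}

\section{Liftings with canonical boundary: the remaining cases}\label{s:higher}

We keep Notation \ref{not:S} and assume that $K_S+D\not\sim0$. Then $p>2$, since for $p=2$ the divisor $\Delta_S$ is integral and anticanonical.

\subsection{Reduction to a birational problem}
As $K_S+D\equiv D-\Delta_S\le0$, we have $H^0(S,\sO(K_S+D))=0$. Hence $H^2(Y,I_G)$, which is dual to $H^0(Y,\omega_Y(G))$, vanishes, and so does $H^2(Y,\sO_Y)$. Thus every formal lifting of $(Y,G)$ is projective. The obstructions to lifting a line bundle with prescribed restriction to $\sG$ lie in $H^2(Y,I_G)$, so $(\ast)$ is automatic.

A non-special component of $D^\nu$ is a line with at most three nodes of $G$. Any lifting of it can therefore be identified with the canonical one so that nodes go to marked sections. Only the special components remain.

\begin{definition}
Let $(Y',G')$ be an snc pair with $Y'$ birational to $S$, such that each special component $A$ of $D^\nu$ is a component of $G'$. A formal lifting of $(Y',G')$ is \emph{adapted} if, for each such $A$, the induced lifting of $A$ is isomorphic to $\cA$ in such a way that each node at a marked point $q$ lifts to $\mathbf q$.
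\end{definition}

We have to show that $(Y,G)$ has an adapted lifting.

\begin{lemma}\label{lem:birational}
Suppose that $(Y',G')$ has an adapted lifting, and that every prime divisor of $Y'$ outside $G'$ is the transform of a prime divisor of $S$ outside $D$. Then $(Y,G)$ has an adapted lifting.
\end{lemma}
\begin{proof}
Blow up a point of $Y'$ and add the exceptional curve to the boundary. We lift the centre to a section lying on the same boundary components, choosing $\mathbf q$ if it is a marked point $q$ of a special component. This gives an adapted lifting of the new pair. So we may assume that there is a morphism $\pi\colon Y'\to Y$. By hypothesis $\pi^{-1}(G)\subset G'$.

By \S\ref{ss:not}(e) we obtain formal liftings of $Y$ and $\pi$. Each component of $G$ is isomorphic to its strict transform, whose lifting therefore embeds in that of $Y$. Let $q$ be a node of $G$ on a special component. If $\pi$ is an isomorphism over $q$, there is nothing to check. Otherwise the lifting of the connected curve $\pi^{-1}(q)\subset G'$ is contracted to a section. This section lies on both branches and is the image of $\mathbf q$.
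\end{proof}

\subsection{A minimal model program}
If $D^\nu$ has no special component, Theorem \ref{thm:BBKW}(a) concludes. So let $A$ be a special component. For a normal split birational model $T$ of $S$, put $D_T=\lfloor\Delta_T\rfloor$. No coefficient of $\Delta_A$ equals $1$. So by (F4) and (L2), if $A$ appears on $T$, it is smooth and disjoint from $D_T-A$.

Take a $\bQ$-factorial dlt modification of $(S,\Delta_S)$, whose exceptional curves have coefficient $1$, and run a $(K+\Delta-A)$-MMP \cite{Tan18}. We have $K+\Delta-A\equiv-A$. A contracted curve $R$ satisfies $R\cdot A>0>R^2$, so it is not a component of $\lfloor\Delta\rfloor$. The program ends with a Mori fibre space $\pi\colon T\to B$, where $T$ is a klt split surface and $A$ is $\pi$-ample.

All components of $D$ appear in $D_T$, and a prime divisor of $T$ outside $D_T$ is a prime divisor of $S$ outside $D$. By Lemma \ref{lem:birational}, it suffices to find an adapted lifting of one snc pair $(Y',G')$, birational to $T$, such that $G'$ contains $D_T$ and all curves of $Y'$ that are exceptional over $T$.

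\subsection{Case where $B$ is a curve}
The generic fibre of $\pi$ is $\bP^1$ by Tsen's theorem. The curve $A$ meets every vertical curve, so $D_T$ is horizontal. It is smooth, and has degree $1$ or $2$ over $B$.

\subsubsection{Degree one}
Away from the fibres over a finite set $\Sigma\subset B\cong A$, the pair $(T,A)$ is isomorphic to $(A\times\bP^1,A\times\{\infty\})$. Take $Y'=A\times\bP^1$ and $G'=A\times\{\infty\}+\Sigma\times\bP^1$. Lifting $A$ and the points of $\Sigma$ canonically gives an adapted lifting.

\subsubsection{Degree two}
Put $H=D_T$ and let $\iota$ be the involution of $H$ over $B$. On the generic fibre we have $\Delta_T=H$. So $\theta_T=\alpha^{p-1}\otimes\beta$, where $\alpha$ generates the log canonical sheaf of the generic fibre and $\beta$ is a rational pluricanonical form on $B$. The residue of $\alpha$ along $H$ has trace zero, so $\iota$ changes its sign. By (F4), $\iota$ preserves the splitting of $H$. Hence all components of $H$ are special, and by Lemma \ref{lem:functorial} $\iota$ lifts to an involution of $\mathbf H$ permuting the marked sections. Let $\wt\pi\colon\mathbf H\to\sB$ be the quotient. As $p>2$, $\sB$ is a smooth lifting of $B$.

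The natural embedding $\mathbf H\subset\bP_\sB(\wt\pi_*\sO_{\mathbf H})$ lifts $H\subset\bP_B(\pi_*\sO_H)$. The latter pair is isomorphic to $(T,H)$ over the generic point of $B$, by an isomorphism that is the identity on $H$. This isomorphism extends over the complement of a finite set $\Sigma\subset B$, which we enlarge to contain the branch points. Lift $b\in\Sigma$ to the branch section if $b$ is a branch point, to $\wt\pi(\mathbf q)$ if a marked point $q$ lies over $b$, and arbitrarily otherwise. These rules are consistent because the involution permutes the marked sections.

The sum of $\mathbf H$ and the fibres over these sections is relatively snc, except along the ramification sections. There it has the formal equation $v(v-u^2)=0$, and two blow-ups of sections make its preimage relatively snc. The result is an adapted lifting.

\subsection{Case where $B$ is a point}
Now $A$ is ample, so $D_T=A$.

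\subsubsection{Suppose that $\Delta_T\neq A$}
Then $\deg\Diff_A(0)<\deg\Delta_A$. So $A$ is rational, and by (L2) it contains at most three singular points of $T$. Take a log resolution of $(T,A)$ that is an isomorphism over the smooth locus of $T$, and lift it by Theorem \ref{thm:BBKW}(a). There are at most three nodes on $A$, so this lifting is adapted.

\subsubsection{Suppose that $\Delta_T=A$}
Let $m$ be the order of $K_T+A$ in the class group; it divides $p-1$. Let $T'\to T$ be the associated cyclic cover, with Galois group $\langle\sigma\rangle$. It is \'etale in codimension one, so $T'$ is klt \cite[2.43]{Kol13} and split. Moreover $\Delta_{T'}$ is the preimage $A'$ of $A$, and $K_{T'}+A'\sim0$.

The curve $A'$ is ample, hence connected. Its different is integral, and has coefficients less than $1$ by Lemma \ref{lem:crepant}. So it vanishes, and $A'$ is a smooth genus one curve in the smooth locus of $T'$. The singularities of $T'$ are klt and Gorenstein. Thus the minimal resolution $U$ of $T'$ satisfies $K_U+A'\sim0$, and its exceptional divisor $N$ consists of trees of $(-2)$-curves disjoint from $A'$. As $K_U^2>0$, the surface $U$ is rational. Let $(\mathcal U,\cA'+\sN)$ be the lifting given by Proposition \ref{prop:anticanonical}. If $m=1$, it is adapted and we are done.

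Let $m>1$. By minimality of $m$, $\sigma$ multiplies a generator of $H^0(T',\sO(K_{T'}+A'))$ by a primitive $m$-th root of unity. It does the same to the residue on $A'$. So $\sigma|_{A'}$ has order $m$ and is not a translation, and therefore has a fixed point. The image of this point has coefficient $1-\frac1m$ in $\Delta_A$. Since $A$ is special, $m=2$ and $A'\to A$ is the double cover branched at $M_A$.

By Proposition \ref{prop:anticanonical}(c), $\sigma$ lifts to an involution $\wt\sigma$ of $\mathcal U$. It preserves $\sN$, because a negative curve has at most one lifting. Since $2$ is invertible, its fixed locus is smooth over $W$, both on $\mathcal U$ and on each invariant boundary component. The fixed curves lie in $\sN$, because $T'\to T$ is \'etale in codimension one. At an isolated fixed point, $\sigma$ acts by $-1$ on the tangent space. So it preserves each boundary component through the point, and the fixed section lies on the lifting of each such component.

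Blow up the isolated fixed sections and add the exceptional curves to the boundary. We get a relative snc pair whose fixed locus is a union of boundary components. At a fixed point there are formal coordinates in which $\wt\sigma(u,v)=(-u,v)$ and the boundary is $u=0$ or $uv=0$. Two components exchanged by $\sigma$ are disjoint, since otherwise their unique common point would be fixed. Hence the quotient by $\wt\sigma$ is a relative snc pair, and it lifts a log resolution of $(T,A)$. It contains $\cA'/\wt\sigma=\cA$, whose nodes are the branch sections. This lifting is adapted.

\smallskip
The proof of Theorem \ref{thm:normal} is complete. \qed

\section{Proof of the main theorem}\label{s:proof}

\subsection{Construction of the lifting}
Let $\nu\colon S\to X$ be the normalization of the union of the two-dimensional components of $X$. We apply Notation \ref{not:S} and Theorem \ref{thm:normal} to each component of $S$. Let $C_\phi$ be the union of all compatible subschemes of $X$ of dimension at most one, and let $C=C_\phi\cup\nu(\Sing S)$, with the reduced structure.

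By (F1) and (F2), $C_\phi$ contains the conductor and the components of $X$ of dimension at most one. Since the conductor in $X^\nu$ is reduced, a function on $X^\nu$ vanishing on the preimage of $C_\phi$ belongs to $\sO_X$. So $I_{C_\phi}$ is also the ideal of the reduced preimage of $C_\phi$ in $S$, which is therefore compatible. Conversely, compatible curves and points of $S$ map into $C_\phi$. It follows that
\[
Z=\nu^{-1}(C)_{\rm red}\qquad\text{and}\qquad I_C=\nu_*I_Z .
\]
The points of $C\setminus C_\phi$ are isolated, so $Z\to C$ is a finite morphism of split schemes. We lift it to $\cZ\to\cC$ by Proposition \ref{prop:covers}.

Let $L\in\Pic X$ and choose a canonical lifting of $L|_C$. Its pull-back to $\cZ$ is canonical. By Theorem \ref{thm:normal}(b) and Lemma \ref{lem:unique}, it is the restriction of a lifting of $\nu^*L$ to $\sS$. So every line bundle on $X$ is admissible. Proposition \ref{prop:descent}, applied to $\nu$, gives a projective lifting $\sX$ satisfying (a) and a finite morphism $\wt\nu\colon\sS\to\sX$ with
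\[
\sO_\sX=\wt\nu_*\sO_\sS\times_{\wt\nu_*\sO_\cZ}\sO_\cC .
\]

\subsection{Compatible subschemes}
Let $V\subset X$ be compatible. Let $S_V$ be the union of the components of $S$ mapping into $V$, and put $Z_V=Z\cap S_V$ and $C_V=C\cap V$. The scheme $C_V$ is a union of components of $C$ and points of $P_C$, so it lifts to $\cC_V\subset\cC$. The ring
\[
\wt\nu_*\sO_{\sS_V}\times_{\wt\nu_*\sO_{\cZ_V}}\sO_{\cC_V}
\]
is an extension of $\sO_{\cC_V}$ by the direct image of the ideal of $\cZ_V$ in $\sS_V$. So it is a flat quotient of $\sO_\sX$, and its reduction is the analogous fibre product over $k$. That reduction is reduced with support $V$, hence equals $\sO_V$. This proves (b).

\subsection{Normalization and conductors}
The components of $X$ of dimension at most one are components of $C$. Adding the canonical liftings of their normalizations to $\sS$ gives a normal lifting $\sX'$ of $X^\nu$, with a finite morphism $\wt\nu\colon\sX'\to\sX$. The map $\sO_\sX\to\wt\nu_*\sO_{\sX'}$ is injective modulo $p$, so it is injective with flat cokernel $\mathcal Q$.

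The conductors $C_0\subset X$ and $D_0\subset X^\nu$ are compatible. Their canonical liftings $\sC_0\subset\sX$ and $\sD_0\subset\sX'$ satisfy $\wt\nu(\sD_0)\subset\sC_0$. The map $I_{\sC_0}\to\wt\nu_*I_{\sD_0}$ is an isomorphism modulo $p$, hence an isomorphism. So $\wt\nu$ is birational, $\sX'=\sX^\nu$, and $I_{\sC_0}$ lies in the conductor ideal $\mathfrak c=\operatorname{Ann}\mathcal Q$.

The sheaf $\sO_\sX/\mathfrak c$ embeds in $\mathcal End(\mathcal Q)$, so it is flat. The image of $\mathfrak c$ in $\sO_X$ annihilates $\mathcal Q/p$, so it lies in $I_{C_0}$. Hence $\sO_{\sC_0}\to\sO_\sX/\mathfrak c$ is an isomorphism modulo $p$, and $\mathfrak c=I_{\sC_0}$. With Theorem \ref{thm:normal} and Lemma \ref{lem:exc}, this proves (c).

\subsection{The semi-log canonical case}
Let $X$ be a demi-normal surface. Then $D_0$ is a divisor, and $\sD_0^\nu\to\sC_0^\nu$ is finite flat of degree $2$. Its involution $\wt\tau$ lifts the gluing involution $\tau$ of $D_0^\nu$. The scheme $\sX$ is Cohen--Macaulay, and by (c) it has nodes at the generic points of $\sC_0$. So it is demi-normal. By Proposition \ref{prop:covers}(a), $\wt\tau$ sends the marked section through $q$ to the marked section through $\tau(q)$, also when $\tau(q)=q$.

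Let $B$ be as in (d), with strict transform $B'\le D$ on $S$. Write $K_Y+\Gamma=f^*(K_S+D_0+B')$. The divisor $\Gamma$ is supported on $G$ and has coefficients at most $1$. Let $\wt\Gamma$ be the corresponding divisor on $\sY$. Choose an even $m>0$ such that $m(K_S+D_0+B')$ is Cartier, and put $\sN=\sO_\sY(m(K_\sY+\wt\Gamma))$.

\smallskip
\textsc{Step 1: $\sN$ descends to $\sS$.} The line bundle $\sN$ is trivial on each connected component of $\sE$. Over a smooth or rational point, this is because liftings of line bundles on a tree are unique. Over the other points it follows from (L1) and adjunction. So $\sN|_\sG$ has a nowhere vanishing section locally over $\sS$. By Lemma \ref{lem:DB} and Nakayama's lemma, $R^1\wt f_*(\sN\otimes I_\sG)=0$, so this section extends. Hence $m(K_\sS+\sD_0+\sB')$ is Cartier and pulls back to $\sN$.

In particular $(\sS,\sD_0+\sB'+S)$ is log canonical. Moreover, the different $\wt\Lambda=\Diff_{\sD_0^\nu}(\sB')$ is obtained from $\Lambda=\Diff_{D_0^\nu}(B')$ by replacing each point by its marked section. As $K_X+B$ is $\bQ$-Cartier, $\Lambda$ is $\tau$-invariant. So $\wt\Lambda$ is $\wt\tau$-invariant.

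\smallskip
\textsc{Step 2: descent to $\sX$.} We adapt the argument used over a field in \cite[\S 5.1]{Kol13}. Localize at a closed point of $\sC_0$, so that $\sS$ becomes semi-local. Let $\omega$ generate $\sO(m(K_\sS+\sD_0+\sB'))$, and let $\eta$ be its residue on $\sD_0^\nu$. At each point $q$ of coefficient $1$ in $\Lambda$, the form $\eta$ has a residue $r_q\in W^\times$ along $\mathbf q$.

If two points $q\ne q'$ have the same image in $S$, they lie over a node of $D_0$. By (L2), the two branches meet on $Y$ or are joined by a chain of rational curves of coefficient $1$. As $m$ is even, the residue theorem on the lifted chain gives $r_q=r_{q'}$. So after multiplying $\omega$ by a unit we may assume that all $r_q$ equal $1$.

Write $\wt\tau^*\eta=u\eta$. The unit $u$ equals $1$ along all sections over nodes. It therefore descends to $\sD_0$ and extends to a unit of $\sS$. The generator $u\omega^2$ has residue $\eta\cdot\wt\tau^*\eta$, which is invariant. By \cite[Proposition 5.8]{Kol13}, applied to the nodes of the generic fibre, it descends to a section of $\sO(2m(K_\sX+\sB))$. This section generates in codimension one, hence everywhere. So $K_\sX+\sB$ is $\bQ$-Cartier, and $(\sX,\sB+X)$ is slc by Step 1. This proves (d) and Theorem \ref{main}. \qed

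\begin{proof}[Proof of Corollary \ref{cor:embedded}]
Lift $(X,\sO(1))$ to $(\sX,\sL)$. By (F1), $H^0(\sX,\sL^n)$ is free with reduction $H^0(X,\sO(n))$ for all $n>0$. Liftings of the coordinates define a morphism $\sX\to\bP^N_W$, which is a closed immersion since it is one modulo $p$.

If $R$ is $F$-pure and standard graded, the homogeneous component of a splitting of $R$ splits $X=\Proj R$. Frobenius is injective on $H^0_{\mathfrak m}(R)$ and $H^1_{\mathfrak m}(R)$, so these modules vanish in positive degrees. Hence $R_n=H^0(X,\sO(n))$ for $n>0$, and $W\oplus\bigoplus_{n>0}H^0(\sX,\sL^n)$ lifts $R$.
\end{proof}

\section{Sharpness of the bound on the dimension}\label{s:three}

In this section liftings are taken over a complete discrete valuation ring $R$ of characteristic $0$ with residue field $k$. Both \S\ref{ss:not}(e) and Lemma \ref{lem:exc} hold over $R$. We first find a morphism of split surfaces that does not lift together with certain curves. We then encode it in a threefold, using blow-ups to force the curves to lift as in \cite{LS14,AZ17}.

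\subsection{A morphism of surfaces}
Let $g(x)=x(x-1)^p$, so that $dg/g=dx/x$. The equation $g=1$ has $p+1$ distinct roots $a_0,\dots,a_p\in\overline{\mathbb F}_p\setminus\{0,1\}$. Choose $n>p$ prime to $p$ with $a_i^n=1$ for all $i$.

Let $T$ be the blow-up of $\bP^1_t\times\bP^1_y$ at the points $(j,0)$ for $j=0,1,\infty$, with exceptional curves $N_j$. Let $S$ be obtained from $\bP^1_x\times\bP^1_y$ by blowing up
\begin{itemize}
\item once at $(0,1)$ and once at $(\infty,1)$;
\item $n$ times over $(1,\infty)$, always on the strict transform of $y=\infty$;
\item $n$ times over $(a,0)$ for each $a\in\{0,1,\infty,a_0,\dots,a_p\}$, always on the strict transform of $y=0$.
\end{itemize}
The ideals of the subschemes $g^{-1}(j)\times\{0\}$ become invertible on $S$, so $(x,y)\mapsto(g(x),y)$ defines a morphism $\gamma\colon S\to T$. The forms $d\log x\wedge d\log y$ and $d\log t\wedge d\log y$ have no zeros on $S$ and $T$, since all centres lie on their poles. So the toric splittings extend to $S$ and $T$. The first form is the pull-back of the second, so $\gamma$ is a morphism of split schemes.

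Let $\mathcal F$ be the following finite set of smooth curves on $S$: the exceptional curves, and the strict transforms of the lines $x=0,1,\infty$, of the lines $y=0,1,\infty$, and of the graphs $\Gamma_i$ of $y=\big(\frac{x-a_i}{x-1}\big)^n$.

\begin{lemma}\label{lem:nolift}
There is no formal lifting $\wt\gamma\colon\sS\to\mathcal T$ of $\gamma$ over $R$ such that all curves in $\mathcal F$ lift to $\sS$.
\end{lemma}
\begin{proof}
Suppose there is one. It is algebraic, as the surfaces are rational. The surface $\sS$ maps to $\bP^1_R\times\bP^1_R$, contracting the lifted exceptional curves to sections and nothing else (Lemma \ref{lem:exc}). Choose coordinates in which the six lifted lines keep their equations. The section through a blown-up point lies on the image of each lifted curve of $\mathcal F$ passing through that point. So these sections are the obvious ones, except that $(a_i,0)$ lifts to some $(\wt a_i,0)$.

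On $S$, the curve $\Gamma_i$ is disjoint from $y=0$ and $y=\infty$. Its lifting is therefore the graph of a function of degree $n$ whose only zero is $\wt a_i$ and whose only pole is $1$. This function takes the value $1$ at $0$ and at $\infty$. Hence $\wt a_i^{\,n}=1$.

The $(-1)$-curves $N_j$ lift to curves $\sN_j$, and $t$ lifts to a morphism $\mathcal T\to\bP^1_R$ sending $\sN_j$ to $j$. The divisor $\gamma^*N_j$ is exceptional over $\bP^1\times\bP^1$, so it does not move. As $H^1(S,\sO_S)=0$, it has at most one lifting. Thus $\wt\gamma^*\sN_j$ is the corresponding combination of lifted exceptional curves. Let $\wt g$ be the restriction of $t\circ\wt\gamma$ to the lifted line $y=0$. It has degree $p+1$, and its fibres over $0$, $1$, $\infty$ contain the divisors $(0)+p(1)$, $\sum(\wt a_i)$ and $(p+1)(\infty)$. So they equal these divisors, and for some $c\in R$,
\[
x(x-1)^p-c=\prod_{i=0}^p(x-\wt a_i).
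\]
The coefficients of $x^p$ and $x$ give $\sum\wt a_i=p$ and $\big(\prod\wt a_i\big)\sum\wt a_i^{-1}=1$. These are identities in a cyclotomic field. Complex conjugation turns the first into $\sum\wt a_i^{-1}=p$. The second then says that $p$ is a root of unity, which is absurd.
\end{proof}

\subsection{The threefold}
\begin{proof}[Proof of Theorem \ref{thm:threefold}]
Choose a divisor $H$ on $S$ so ample that $H-\sum_{V\in\mathcal F}V$ is ample, that $R^j\gamma_*\sO(iH)=0$ for $i,j>0$, and that
\[
\mathcal R=\sO_T\oplus\bigoplus_{i>0}\gamma_*\sO_S(iH)
\]
is generated in degree one. Let $\pi\colon X_0=\Proj_T\mathcal R[z]\to T$, with $\deg z=1$. This integral threefold is obtained from $\bP=\bP_S(\sO\oplus\sO(H))$ by a morphism $b$ that collapses the negative section $S_0$ onto a copy of $T$ via $\gamma$. The divisor $z=0$ is a copy of $S$ in the smooth locus, with normal bundle $\sO(H)$. By the choice of $H$ we have $Rb_*\sO(-S_0)=I_T$. Since $\sO(-S_0)$ has degree $-1$ on the fibres of $\bP\to S$, we get $R\pi_*I_T=0$ and $R\pi_*\sO_{X_0}=\sO_T$.

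Send a homogeneous element $sz^j$ to $\phi(s)z^{j/p}$ if $p$ divides both $\deg s$ and $j$, and to $0$ otherwise. This preserves $\mathcal R[z]$ because $\gamma$ is a morphism of split schemes. It defines a splitting of $X_0$ compatible with $S$.

Let $X$ be obtained by blowing up the curves $V\in\mathcal F$ one after the other, each viewed in the current strict transform of $S$. Each centre is a smooth curve on a smooth compatible divisor, so $X$ is split by (F3). The strict transform $S\subset X$ has ample normal bundle $\sO(H-\sum V)$, whose $H^1$ vanishes by (F1). Let $E_V\subset X$ be the total transform of the exceptional divisor over $V$. Then $E_V|_S=V$. The sheaf $\sO_{E_V}(E_V)$ has the same cohomology as $\sO(-1)$ on a $\bP^1$-bundle, namely none.

An effective Cartier divisor whose normal bundle has no $H^1$ lifts to every formal lifting of the ambient scheme. So a formal lifting $\sX$ of $X$ would contain liftings of $S$ and of all $E_V$, and their intersections would lift the curves in $\mathcal F$. By \S\ref{ss:not}(e), the morphism $X\to T$ would lift too. Its restriction to the lifting of $S$ contradicts Lemma \ref{lem:nolift}.
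\end{proof}

\end{document}
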